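# A Harnack inequality for conditioned super-Brownian motion, and its critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Super-Brownian motion conditioned to leave a bounded domain $D\subset\mathbb R^d$ with exit measure $\nu$ is governed by an $X$-harmonic function $H^\nu$. It can be built from a backbone of particles that split $\nu$ among themselves. We show that for $d\le15$ the splitting rate at $y$ is at most $C_d\operatorname{dist}(y,\partial D)^{-2}$, and that $H^\nu$ has upper and lower bounds independent of $\nu$. In these dimensions all extended $X$-harmonic functions obey a Harnack inequality. Each of these statements fails for $d\ge16$. In particular, the finiteness conjecture of Salisbury and Sezer is true precisely when $d\le15$.

## 1. Introduction

Knowing where Brownian motion leaves a domain has only a limited effect on its behaviour well inside the domain. By Harnack's inequality, the drift of the conditioned process is locally bounded, uniformly in the exit point. For super-Brownian motion the exit point is replaced by an exit measure $X_D$, which may be arbitrarily large and irregular. We ask whether the effect of conditioning is still limited.

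Dynkin (2006) introduced the densities $H^\nu(\mu)$ of the law of $X_D$ under $P_\mu$ with respect to its law under a fixed $P_{x_0}$. Building on Salisbury and Verzani (1999), Salisbury and Sezer (2013, Theorem 8) expressed $H^\nu$, for regular $D$, as a series in a family of potentials $\gamma_\nu$. They did the same for any linear statistic of $X_D$, and derived a fragmentation description of the conditioned process. Their functions are *extended* $X$-harmonic: they have the mean value property but might take the value $+\infty$.

Salisbury and Sezer (2014) then proved that almost every $H^\nu$ is finite. Their tool is a Harnack estimate for the $n$th moment density, with a constant exponential in $n$, and it gives no bound uniform in $\nu$. They conjectured that any extended $X$-harmonic function that is finite at one (nonzero) measure is finite at all measures. Sezer (2013) treats the extremality of $H^\nu$ in smooth domains. We know of no later progress on the conjecture.

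The answer depends on the dimension. Let $\Lambda_y$ be the Lévy measure of $X_D$ for the process started at $y$, and let $\delta(y)=\operatorname{dist}(y,D^c)$. We prove that
$$\Lambda_y*\Lambda_y\le C_d\,\delta(y)^{-2}\Lambda_y\qquad\text{if } d\le15,\tag{1}$$
as measures, in every bounded domain (Theorem 7). This yields a Harnack inequality for all extended $X$-harmonic functions, and hence the conjecture, for $d\le 15$ (Theorem 8). It also strengthens the main theorem of Salisbury and Sezer (2013): their densities, and the drift and splitting rate of their backbone, obey bounds that do not depend on the value conditioned upon (Theorem 10). For $d\ge16$, inequality (1) fails at every point for every constant, and the conjecture is false (Theorem 9).

The threshold comes from the equation $-\Delta f=4f^2$, which governs positive exponential moments of $X_D$. Its stable solutions have universal interior bounds exactly when $d\le15$; see Joseph and Lundgren (1973) and Farina (2007). Those bounds control Laplace transforms. Most of our work goes into passing from Laplace transforms to an inequality between measures.

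Section 3 does this by studying a conditioned branching system. If the splitting rate were too large, the population would grow faster than any power of the distance travelled. So dense a population suppresses further splitting, and most of its members would then travel far without splitting. A direct estimate shows that this is very unlikely.

## 2. Preliminaries

### 2.1. Super-Brownian motion

We use the exit measures $(X_O,P_\mu)$ of Dynkin (2002), indexed by open sets $O\subset\mathbb R^d$, together with their Markov property. Thus
$$P_\mu e^{-\langle X_O,f\rangle}=e^{-\langle\mu,V_Of\rangle},\qquad V_Of+2G_O\big((V_Of)^2\big)=K_Of,$$
where $G_O,K_O$ are the Green and Poisson operators of Brownian motion $\xi$. We write $G^l_O,K^l_O$ for the operators with killing at rate $l$. Also $P_y=P_{\delta_y}$, $|\mu|=\langle\mu,1\rangle$ and $B_r=B(0,r)$.

Let $H$ be a measurable $[0,\infty]$-valued function of the finite measures with compact support in a domain $E$. It is *extended $X$-harmonic* if $P_\mu H(X_O)=H(\mu)$ whenever $\operatorname{supp}\mu\subset O\Subset E$. It is *$X$-harmonic* if it is also finite.

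### 2.2. Poisson representation

Let $D$ be a bounded domain and $\mathbb N_y$ the excursion measure. Put
$$\Lambda_y=\mathbb N_y(X_D\in\cdot\,,\,X_D\ne0),\qquad u(y)=\mathbb N_y(X_D\neq0).$$
The function $u$ is smooth, $V_Ou=u$ for $O\Subset D$, and $u\le C_d\delta^{-2}$ by the Keller–Osserman bound. For $\mu$ compactly supported in $D$,
$$P_\mu(X_D\in\cdot)=e^{-\langle\mu,u\rangle}\sum_{n\ge0}\frac1{n!}\Big(\int\Lambda_y\,\mu(dy)\Big)^{*n};\tag{2}$$
see Dynkin (2004, Theorem 5.3.4).

### 2.3. Moment measures and trees

Fix a bounded open set $O$ and a bounded continuous $l\ge0$. For $x\in O$, define recursively a measure $W^O_x$ on finite planar binary trees of Brownian paths. A tree is one of the following:

- a single path from $x$ to $\partial O$, with weight $e^{-\int l(\xi_s)ds}$;
- a path stopped at a time $t<\tau_O$, with weight $2e^{-\int_0^tl(\xi_s)ds}dt$, followed by two trees drawn from $W^O_{\xi_t}\otimes W^O_{\xi_t}$.

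In the second case we say that the tree *splits*. For $x\notin O$ the tree is the single point $x$. If $O\subset O'$, the strong Markov property shows that $W^{O'}_x$ is obtained from $W^O_x$ by attaching a $W^{O'}$-tree to each leaf.

Let $W_n^O(x;dz)$ be the distribution of the leaves, in uniformly random order, on the set of trees with $n$ leaves. Against symmetric functions,
$$W_1^O=K_O^l,\qquad W_n^O=2\sum_{j=1}^{n-1}G^l_O\big(W_j^O\otimes W^O_{n-j}\big).\tag{3}$$
For bounded $\phi\ge0$, the recursive moment formulas [Dynkin (2004), Theorem 5.1.1] state that
$$\frac1{n!}\mathbb N_x\big(e^{-\langle X_O,\phi\rangle}X_O^{\otimes n}(dz)\big)=W_n^O(x;dz)\qquad\text{with } l=4V_O\phi.\tag{4}$$

### 2.4. Linear estimates

Suppose $\varphi\ge0$ is continuous and solves $\frac12\Delta\varphi=q\varphi$ in the sense of distributions on a domain $U$, with $|q|\le A$. The classical Harnack and gradient estimates give, for compact $F\subset U$,
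$$\sup_F\varphi+\sup_F|\nabla\varphi|\le C(U,F,A)\inf_F\varphi.\tag{5}$$

In a ball $B$ of radius $r$, conditioned Brownian motion has expected lifetime at most $Cr^2$; see Chung and Zhao (1995). Thus, as kernels,
$$G_BG_B\le Cr^2G_B,\qquad G_BK_B\le Cr^2K_B.\tag{6}$$
By Jensen's inequality, if $0\le l\le\varepsilon r^{-2}$ then
$$e^{-C\varepsilon}G_B\le G_B^l\le G_B,\qquad e^{-C\varepsilon}K_B\le K^l_B\le K_B.\tag{7}$$

## 3. Conditioned branching with finitely many particles

In this section, unlabelled constants $c,C$ depend only on $d$.

### 3.1. The particle system

A *hierarchy* on a domain $U$, with killing $l$, is a sequence of continuous symmetric functions $h_j:U^j\to[0,\infty)$, $j\ge1$. We require that $h_j=0$ for all large $j$, and that
$$\big(\tfrac12\Delta_x-l(x)\big)h_j(x,\mathbf y)=-2h_{j+1}(x,x,\mathbf y),\qquad\mathbf y\in U^{j-1},$$
in the sense of distributions. We drop the index $j$ and view the argument as a configuration of particles. For $O\Subset U$,
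$$h(x,\mathbf y)=K_O^l[h(\cdot,\mathbf y)](x)+2\int G^l_O(x,dz)\,h(z,z,\mathbf y).\tag{8}$$
By the strong minimum principle, each $h_j$ is either strictly positive or identically zero, and $h_j\equiv0$ implies $h_{j+1}\equiv0$. We only consider configurations at which $h>0$, and we put
$$\lambda(x\mid\mathbf y)=\frac{h(x,x,\mathbf y)}{h(x,\mathbf y)}.$$
"$\lambda\le A$ on $U'$" means that $\lambda(x\mid\mathbf y)\le A$ for all $x\in U'$ and all $\mathbf y$, possibly empty. In that case (5) applies on $U'$ to each variable of $h$ separately.

Two operations preserve hierarchies. We may *freeze* a configuration $\mathbf y$, replacing $h$ by $h(\cdot,\mathbf y)$. We may also *rescale*, replacing $h_j$ by $s^{2j}h_j(a+s\,\cdot)$, which multiplies $l$ and $\lambda$ by $s^2$.

Downward induction on the size of $\mathbf y$, using (8), gives
$$h(x,\mathbf y)=\int W_x^O(d\omega)\,h(\partial\omega,\mathbf y),\tag{9}$$
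where $\partial\omega$ is the configuration of leaves. To *run* the particle $x$ in $O$ means to draw $\omega$ from the probability $W_x^O(d\omega)h(\partial\omega,\mathbf y)/h(x,\mathbf y)$ and replace $x$ by its *descendants* $\partial\omega$. This is a form of the backbone of Salisbury and Verzani (1999). It has the following properties.

(a) When several particles are run, their trees have as joint law the product of the measures $W$, times $h(\text{final})/h(\text{initial})$. So the order is irrelevant, and running some particles does not change the marginal law of the trees of the others.

(b) If $x$ stays put while other particles are run, then $\lambda(x\mid\cdot)$ is a martingale, by (9) applied to $h(x,x,\cdot)$.

(c) The number of particles is bounded, because $h_j=0$ for large $j$.

**Lemma 1.** *Let $h$ be a hierarchy on $B_{4s}$ with $l\le s^{-2}$ and $\lambda\le s^{-2}$. If $|x|\le s$, the probability that $x$ splits when run in $B_{2s}$ lies between $cs^2\lambda(x\mid\mathbf y)$ and $Cs^2\lambda(x\mid\mathbf y)$.*

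*Proof.* The probability is the last term of (8) divided by $h(x,\mathbf y)$. By (5), $h(z,z,\mathbf y)$ is comparable to $h(x,x,\mathbf y)$ for $z\in B_{2s}$. Also $G^l_{B_{2s}}1(x)$ is comparable to $s^2$. ∎

### 3.2. Minimal solutions

The next lemma is the only source of the restriction on $d$. Its proof combines the concave truncation of Brezis, Cazenave, Martel and Ramiandrisoa (1996) with the test functions of Farina (2007).

**Lemma 2.** *Let $d\le15$, $l=0$ and $R\ge1$. Let $\kappa>0$ be harmonic near $\bar B_R$, and put $f=\sum_jW_j^{B_R}(\cdot\,;\kappa^{\otimes j})$. If $f$ is finite at some point of $B_R$, then $f\le C$ on $B_{1/2}$, and $\Delta f=-4f^2$ there.*

*Proof.* Write $G=G_{B_R}$, and let $T_j$ be the $j$th summand. By (3), $f$ is the increasing limit of $f^{(0)}=0$, $f^{(n+1)}=\kappa+2G\big((f^{(n)})^2\big)$. It is superharmonic, hence finite almost everywhere.

Given $0<t<1$, choose $\varepsilon$ with $t=(1+\varepsilon\sup_{B_R}\kappa)^{-1}$, and set $\Phi(s)=s/(1+\varepsilon s)$. Since $\Phi$ is concave,
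$$\Phi(f^{(n+1)})\ge t\kappa+2G\Big[\Big(\frac{f^{(n)}}{1+\varepsilon f^{(n+1)}}\Big)^2\Big].$$
Fatou's lemma gives $\Phi(f)\ge t\kappa+2G(\Phi(f)^2)$. Comparing with the iteration for $t\kappa$, we get $g:=\sum t^jT_j\le\Phi(f)\le1/\varepsilon$. So $g$ is a smooth solution of $\Delta g=-4g^2$.

This holds for every $t<1$, so $\tilde g=\sum jt^jT_j$ is bounded too. It is positive and solves $\Delta\tilde g=-8g\tilde g$. Hence
$$8\int g\psi^2\le\int|\nabla\psi|^2,\qquad\psi\in C_c^1(B_R).$$
Take $\psi=g^p\eta$ with $p=10/3$ and $\eta\in C_c^\infty(B_1)$. Multiplying the equation for $g$ by $g^{2p-1}\eta^2$ gives
$$\frac{2p-1}{p^2}\int|\nabla g^p|^2\eta^2=4\int g^{2p+1}\eta^2+\frac1{2p}\int g^{2p}\Delta(\eta^2).$$
Since $p^2/(2p-1)=100/51<2$, these two displays imply
$$\int g^{23/3}\eta^2\le C\int g^{20/3}\big(|\nabla\eta|^2+|\Delta(\eta^2)|\big).$$
Let $\eta$ be the eighth power of a cutoff function equal to $1$ on $B_{3/4}$. Hölder's inequality yields $\int_{B_{3/4}}g^{23/3}\le C$.

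An $L^a$ bound on $g$ gives an interior $W^{2,a/2}$ bound. When $a>d/2$, Sobolev embedding improves the exponent, and finitely many repetitions give an $L^\infty$ bound. As $23/3>15/2$, we obtain $g\le C$ on $B_{1/2}$. Now let $t\uparrow1$. ∎

### 3.3. The descendants of a large population

Start from a single particle at $0$, and let $Z(r)$ be its number of descendants when run in $B_r$. We first show that these descendants are unlikely to travel far without splitting.

**Lemma 3.** *Let $M\ge2$, and let $h$ be a hierarchy on $B_{3Mr}$ with $l\le(Mr)^{-2}$. For $1\le m\le N$, the probability that $Z(r)=N$ and that at least $m$ of these $N$ particles do not split when run in $B_{Mr}$ is at most $C_0^NM^{-2(m-1)}$, where $C_0=C_0(d)\ge1$.*

*Proof.* Let $R=Mr$, and let $\sigma$ be the uniform law on $\partial B_R$. For $|z|\le R/2$ we have $c\sigma\le K^l_{B_R}(z,\cdot)\le C\sigma$. For a hierarchy $g$ with the same killing, put $\bar g_j=\int g_j\,d\sigma^{\otimes j}$. By (8), for such $z$,
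$$g_1(z)\ge c\bar g_1,\qquad\int g_{j+1}(z,z,\mathbf y)\,\sigma^{\otimes(j-1)}(d\mathbf y)\ge c^2\bar g_{j+1}.$$
Apply (8) with $O=B_{2R}$ and $x\in\partial B_R$, keeping only $|z|\le R/2$ in the last term. This gives $\bar g_j\ge cR^2\bar g_{j+1}$. Consequently
$$\bar g_m\le C^mR^{-2(m-1)}g_1(z),\qquad|z|\le R/2.$$
Use this with $g=h(\cdot,z_{m+1},\dots,z_N)$ and $z=z_m$. The probability in question is then at most
$$\binom Nm\frac{C^mR^{-2(m-1)}}{h(0)}\int W_N^{B_r}(0;dz)\,h(z_m,\dots,z_N).\tag{10}$$

There are at most $4^N$ planar shapes with $N$ leaves. Fix one, and fix the $m-1$ leaves to be integrated out. A maximal subtree consisting of $i$ such leaves has total weight at most $(Cr^2)^{i-1}$. Removing it leaves a vertex of degree two, which we erase at the cost of a factor $Cr^2$, by (6) and (7). What remains is the weight of a shape with $N-m+1$ leaves.

So the marginal of $W_N^{B_r}(0;\cdot)$ on $N-m+1$ coordinates is at most $C^Nr^{2(m-1)}W^{B_r}_{N-m+1}(0;\cdot)$. By (9), the integral in (10) is at most $C^Nr^{2(m-1)}h(0)$. ∎

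Next we show that, in a large group, a particle that splits early typically has very many descendants. The proof is of de Finetti type, in the spirit of Diaconis and Freedman (1980).

**Lemma 4.** *Let $d\le15$ and $\theta>0$. There is $M=M(d,\theta)\ge16$ such that for every integer $J\ge1$ there are $N$ and $\varepsilon>0$ with the following property. Let $h$ be a hierarchy on $B_{2M}$ with $l\le\varepsilon$, and run particles $x_1,\dots,x_N\in\bar B_1$ in $B_M$. Then the expected number of them that split before leaving $B_2$, but have at most $J$ descendants on $\partial B_M$, is at most $\theta N$.*

It is essential that $M$ does not depend on $J$.

*Proof.* Rescale so that $B_M$ becomes $B_2$, and put $\rho=4/M$. The particles now start in $\bar B_{\rho/2}$. Call a particle *early* if it splits before leaving $B_\rho$. Suppose the assertion fails for some $J$. Then there are counterexamples with $N\to\infty$ and $\sup l\to0$. We show that this forces $\theta\le C\rho^2$, which is false for large $M$.

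Consider the radii $1+a/(2J)$, $0\le a\le2J$. The number of descendants of a particle is nondecreasing in the radius. If it ends at most at $J$, it is unchanged across at least half of the $2J$ gaps. Passing to a subsequence, we can therefore fix consecutive radii $R<R'$ as follows. Call a particle *regular* if it has equally many descendants on $\partial B_R$ and on $\Sigma=\partial B_{R'}$. Then the expected proportion of particles that are early and regular, with at most $J$ descendants on $\Sigma$, is at least $\theta/2$.

Let $k^l$ be the Poisson kernel of $B_{R'}$ with killing $l$. Under $W^{B_{R'}}_x$, the regular trees with $j$ leaves have leaf density
$$t^l_j(x;z)=\int W_j^{B_R}(x;dy)\prod_{i=1}^jk^l(y_i,z_i),\qquad z\in\Sigma^j.$$
Let $p_j^l$ be the contribution of early trees, and let $t_j,p_j$ be the same functions for $l=0$. As $R<R'$, both $t_j$ and $p_j$ are continuous on $\bar B_{\rho/2}\times\Sigma^j$, and $t_j>0$. By (7), $t^l_j\to t_j$ and $p^l_j\to p_j$ uniformly.

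Let $z^i$ list the descendants of $x_i$ on $\Sigma$. Define
$$m_j^N=\frac1N\sum_{\substack{i\text{ regular}\\ \text{with $j$ descendants}}}\frac{\delta_{(x_i,z^i)}}{t_j^l(x_i;z^i)},$$
symmetrized in the $j$ boundary coordinates. For each $j$ the mass of $m_j^N$ is bounded by a constant. So $(m_j^N)_{j\ge1}$ takes values in a compact metrizable space, and along a subsequence it converges in law to some $(m_j)$.

We have $\sum_jm_j^N(t_j^l)\le1$. Given all the leaves and which particles are regular, a regular particle is early with probability $p^l_j/t^l_j$. Hence
$$\sum_jm_j(t_j)\le1\ \text{ a.s.},\qquad E\sum_{j\le J}m_j(p_j)\ge\theta/2.\tag{11}$$

View $m_j\otimes m_k$ as a measure in $(x,x',w)$, where $w\in\Sigma^{j+k}$ is the concatenation of the two lists. We claim that almost surely it depends on $(j,k)$ only through $j+k$.

To see this, fix $i\ne i'$ and condition on the trees of all other particles, whose leaves form $\mathbf y$. For continuous $F$, consider
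$$\frac{F(x_i,x_{i'},z^i,z^{i'})}{t^l_j(x_i;z^i)\,t^l_k(x_{i'};z^{i'})}$$
on the event that $i,i'$ are regular with $j,k$ descendants. By property (a), its conditional expectation is
$$\frac1{h(x_i,x_{i'},\mathbf y)}\int_{\Sigma^{j+k}}F(x_i,x_{i'},w)\,h(w,\mathbf y)\,dw,$$
which depends only on $j+k$. Let $\Psi$ be a continuous function of the whole sequence $(m_n^N)_n$. Omitting the terms $i,i'$ changes $\Psi$ by $o(1)$, uniformly. Average over $i\neq i'$ and let $N\to\infty$. We find that $E[\Psi\cdot(m_j\otimes m_k)(F)]$ depends only on $j+k$. As $\Psi$ and $F$ are arbitrary, the claim follows.

If $m_2=0$, then $m_j\otimes m_j=m_2\otimes m_{2j-2}=0$ for $j\ge2$. Since $p_1=0$, we get $\sum_jm_j(p_j)=0$.

If $m_2\ne0$, then $m_1\neq0$, because $m_1\otimes m_3=m_2\otimes m_2$. In the identity $m_{j+1}\otimes m_1=m_j\otimes m_2$, integrate out $x'$ and the last coordinate of $w$. This gives $m_{j+1}=m_j\otimes\phi$, for a nonzero measure $\phi$ on $\Sigma$ that does not depend on $j$. The symmetry of $m_2$ now gives $m_1=\alpha(dx)\phi(dz)$ for some $\alpha\ne0$. Thus $m_j=\alpha\otimes\phi^{\otimes j}$.

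Let $\kappa$ be the Poisson integral of $\phi$, and define $f$ as in Lemma 2. By (11), $\int f\,d\alpha\le1$. So Lemma 2 applies, and by (5) the values of $f$ on $B_{1/4}$ are bounded and mutually comparable. Decomposing early trees at their first split,
$$\sum_jm_j(p_j)=\int2G_{B_\rho}(f^2)\,d\alpha\le C\rho^2\int f\,d\alpha\le C\rho^2.$$
With (11), this gives $\theta\le C\rho^2$. ∎

The third estimate shows that nearby particles lower the splitting rate.

**Lemma 5.** *Let $d\le15$. There are $M_*,k_*,\varepsilon_*$, depending only on $d$, with the following property. If $h$ is a hierarchy on $B_{M_*}$ with $l\le\varepsilon_*$ and $\lambda\le1$, and $\mathbf y$ consists of $k_*$ points of $\bar B_1$, then $\lambda(0\mid\mathbf y)\le1/4$.*

*Proof.* The particle at $0$ is never run. Suppose that $\lambda(0\mid\cdot)\ge1/8$ in the current configuration. For any other particle $x\in\bar B_1$, (5) gives $h(x,x,0,\cdot)\ge c\,h(0,x,0,\cdot)$. So by Lemma 1, $x$ splits before leaving $B_2$ with probability at least some $c_1=c_1(d)>0$.

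Take $M$ from Lemma 4 with $\theta=c_1/2$, and put $M_*=3M$. Let $l\le1$. By (5), a particle on $\partial B_M$ that is run in $B_{2M}\setminus\bar B_1$ reaches $\partial B_1$ without splitting with probability at least some $p=p(d)>0$, in any configuration. Choose $J\ge4/(c_1p)$. Take $N$ and $\varepsilon_*\le1$ from Lemma 4.

We maintain a pool of particles in $\bar B_1$, initially $\mathbf y$. One round consists of three steps.

1. Remove $N$ particles from the pool and run them in $B_M$.
2. For each one that has more than $J$ descendants, run $J$ of these descendants in $B_{2M}\setminus\bar B_1$.
3. Add to the pool those that reach $\partial B_1$ without splitting.

Let $T$ be the first time, counted in rounds, at which $\lambda(0\mid\cdot)<1/8$ or the pool has fewer than $N$ members.

Before $T$, apply Lemma 4 with all other particles frozen. On average at least $c_1N/2$ of the $N$ particles have more than $J$ descendants. So the size of the pool has increments bounded by $JN$, with conditional mean at least $c_1pJN/2-N\ge N$.

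On $\{T=\infty\}$ the pool would grow without bound, contrary to property (c). Hence $T<\infty$ almost surely. By Azuma's inequality, we may choose $k_*$ so that the pool falls below $N$ by time $T$ with probability at most $1/8$. By property (b) and optional stopping, $\lambda(0\mid\mathbf y)\le1/8+1/8$. ∎

### 3.4. A universal bound on the splitting rate

**Theorem 6.** *Let $d\le15$. Every hierarchy on $B(x,r)$ with $l\le r^{-2}$ satisfies $h_2(x,x)\le C_d\,r^{-2}h_1(x)$.*

*Proof.* We may take the ball to be $B_1$, and assume $h_1>0$. Put
$$S^2=\sup_{x,\mathbf y}\,(1-|x|)^2\lambda(x\mid\mathbf y).$$
We must bound $S$ in terms of $d$.

First, $S<\infty$, by downward induction on the number $j$ of particles. For the largest possible $j$ we have $\lambda=0$. Suppose the supremum over configurations of $j+1$ particles is finite. Then (5) gives $h_{j+1}(z,z,\mathbf y)\ge c'h_{j+1}(x,x,\mathbf y)$ for $|z-x|\le(1-|x|)/2$, with $c'>0$ independent of $x$ and $\mathbf y$. Now (8) bounds the supremum for $j$ particles.

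We rescale at a near maximum, as in Poláčik, Quittner and Souplet (2007). Choose $(x,\mathbf y)$ attaining at least $S^2/2$, freeze $\mathbf y$, and rescale about $x$ by $(1-|x|)/(2S)$. This produces a hierarchy on $B_S$ with
$$l\le S^{-2},\qquad\lambda\le1,\qquad\lambda(0\mid\varnothing)\ge1/8.\tag{12}$$
We show that (12) is impossible for large $S$. Only radii bounded in terms of $d$ are needed for the contradiction. So we may assume throughout that all the balls used lie in $B_S$, and that $l$ is as small as the lemmas require.

Start from one particle at $0$. By Lemma 1, $P(Z(2)\ge2)\ge c_2=c_2(d)>0$. Put $M_1=(2C_0)^2$. Call a descendant on $\partial B_r$ *free* if it does not split when run in $B_{M_1r}$. Lemma 3 gives, for $N\ge4$,
$$P\big(Z(r)=N\text{ and at least }N/2\text{ of these are free}\big)\le2^{-N}.\tag{13}$$

*Step 1: the population grows quickly.* Put $A=3d+1$. We use Lemma 4 with $\theta=1/8$, rescaled by $M_1r/2$. Its outer radius is then $Mr$, for some $M=M(d)$. Take $J=\lceil4M^A\rceil$, and let $N_0$ be the resulting group size.

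Given the configuration on $\partial B_r$, with $Z(r)=N$, run its particles in $B_{Mr}$ in successive groups of $N_0$. Count the particles that are not free and have at most $J$ descendants. Given the earlier groups, each group contributes at most $N_0/8$ on average. For $N\ge16N_0$, Azuma's inequality shows that the count exceeds $N/4$ with probability at most $e^{-cN}$.

If the count is at most $N/4$ and fewer than $N/2$ particles are free, then $Z(Mr)\ge JN/4\ge M^AN$. So by (13),
$$P\big(Z(r)=N,\ Z(Mr)<M^AN\big)\le2^{-N}+e^{-cN}.\tag{14}$$
Choose $N_1\ge16N_0$ so that
$$\sum_{i\ge0}\ \sum_{N\ge2^iN_1}(2^{-N}+e^{-cN})\le c_2/4.$$

Next put $r_0=2M_2^{N_1}$, with $M_2\ge2$ to be chosen. Suppose $Z(2)\ge2$ and $Z(r_0)<N_1$. Then $Z(2M_2^i)=Z(2M_2^{i+1})\in[2,N_1]$ for some $i<N_1$. By Lemma 3 with $m=N$, this has probability at most $N_1^2C_0^{N_1}M_2^{-2}$. We choose $M_2$ to make this at most $c_2/4$.

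Applying (14) at the radii $M^ir_0$ in turn, we obtain
$$P\big(Z(r)\ge(r/r_0)^A\big)\ge c_2/2\qquad\text{for }r=M^ir_0.\tag{15}$$

*Step 2: a large population spreads out.* Fix a large $r=M^ir_0$. Put $R=br$, where $b=b(d)\ge4M_1$ is chosen in Step 3. Condition on a configuration on $\partial B_r$ with $N\ge(r/r_0)^A$ particles.

Cover $B_R$ by $O(R^d)$ closed balls of radius $1/4$ centred in $B_R$, which we call targets. Divide $\lfloor N/4\rfloor$ of the particles as evenly as possible among the targets. Run these particles one at a time, each in $B_{3R}$ minus its target.

Brownian motion killed at rate $l$ and started in $B_{2R}$ hits a given ball of radius $1/4$ centred in $B_R$, before leaving $B_{3R}$, with probability at least $q=cR^{-d}$. Let $x$ be the particle being run and $\mathbf y$ the rest of the current configuration. The function $\varphi=h(\cdot,\mathbf y)$ is a supersolution for $\frac12\Delta-l$, and $\varphi\ge c\varphi(x)$ on $\bar B(x,1/4)$ by (5) and (12). Hence $\varphi\ge cq\varphi(x)$ on the target. So $x$ reaches its target without splitting with conditional probability at least $cq^2$.

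The number of arrivals at each target therefore dominates a binomial variable with mean at least $cNR^{-3d}\ge cr$. With probability tending to $1$ as $r\to\infty$, every target receives at least $k_*\lceil\log_2R\rceil$ particles. Divide these particles into $\lceil\log_2R\rceil$ disjoint layers, each having $k_*$ particles in every target.

*Step 3: splitting is suppressed.* We claim that once the first $n$ layers are frozen,
$$\lambda\le4^{-n}\quad\text{on }B_{R-2^nM_*}.$$
For $n=0$ this follows from (12). Assume it for $n$, and let $x\in B_{R-2^{n+1}M_*}$. Then the bound $4^{-n}$ holds on $B(x,2^nM_*)$, and layer $n+1$ has $k_*$ points in $\bar B(x,2^n)$. In any configuration containing $x$ and the first $n+1$ layers, freeze everything except $x$ and these $k_*$ points. Lemma 5, rescaled by $2^n$, gives the claim for $n+1$.

With all the layers frozen, we thus have $\lambda\le(4M_*/R)^2$ on $B_{R/2}$. Apply Lemma 1 with $s=M_1r/2$. For a suitable $b$, each particle that was not run in Step 2 is free with probability at least $0.99$. There are at least $3N/4$ such particles. So for large $r$, with conditional probability at least $1/2$, at least $N/2$ of them are free.

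By property (a), this probability is the same if Step 2 is not carried out. Now (13) and (15) give
$$c_2/4\le\sum_{N\ge(r/r_0)^A}2^{-N}.$$
This is false once $r$ exceeds a constant depending only on $d$. ∎

## 4. The Harnack inequality and the critical dimension

**Theorem 7.** *Let $d\le15$, and let $D$ be any bounded domain. Then (1) holds for all $y\in D$. Moreover, for each compact $F\subset D$ there is $C=C(D,F)$ such that, for all points $y,y',y_1,\dots,y_n$ of $F$,*
$$\Lambda_{y_1}*\dots*\Lambda_{y_n}\le C^n\Lambda_y,\qquad|\Lambda_y-\Lambda_{y'}|\le C|y-y'|\,\Lambda_y.\tag{16}$$

*Proof.* Let $O\Subset D$ be a ball, and take $l=4u$. The Markov property under $\mathbb N_x$, together with (2) and (4), gives
$$\Lambda_x=\sum_{n\ge1}\int W_n^O(x;dz)\,\Lambda_{z_1}*\dots*\Lambda_{z_n},\qquad x\in O.\tag{17}$$
Fix a Borel set $A$ of measures. Put $g_j(x_1,\dots,x_j)=\Lambda_{x_1}*\dots*\Lambda_{x_j}(A)$, which is bounded on $\bar O^j$. Define
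$$h_j^{(n)}(x_1,\dots,x_j)=\sum_{\substack{n_1+\dots+n_j=n\\ n_i\ge1}}\int\prod_{i=1}^jW^O_{n_i}(x_i;dz^i)\;g_n(z^1,\dots,z^j).$$
By (3) and interior gradient estimates, each $W^O_k(x;\cdot)$ is continuous in $x$ in total variation. So (3) shows that $h^{(n)}$ is a hierarchy on $O$. By (17), $g_j=\sum_nh_j^{(n)}$.

Take $O=B(y,r)$ with $r=c_d\delta(y)$, where $c_d$ is so small that $4u\le r^{-2}$ on $O$. Apply Theorem 6 to each $h^{(n)}$ and sum over $n$. This gives $g_2(y,y)\le C_d\delta(y)^{-2}g_1(y)$, which is (1).

By (3) and (17), $g_1=K^l_Og_1+2\int G_O^l(\cdot,dz)g_2(z,z)$ in every ball $O\Subset D$. Hence $g_1=\Lambda_\cdot(A)$ is continuous, and
$$\tfrac12\Delta g_1(x)=4u(x)g_1(x)-2g_2(x,x).\tag{18}$$
The right side is at most $C_d\delta^{-2}g_1$ in absolute value. So (5) gives $\Lambda_{y'}\le C\Lambda_y$ and the second inequality of (16). The first follows by using (1) repeatedly. ∎

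**Theorem 8.** *Let $d\le15$, let $E$ be any domain, and let $F\subset E$ be compact. There is $C=C(E,F)$ such that every extended $X$-harmonic function $H$ on $E$ satisfies*
$$H(\mu)\le C\Big(1+\frac{|\mu|}{|\mu'|}\Big)e^{C(|\mu|+|\mu'|)}H(\mu')$$
*for all $\mu,\mu'$ supported in $F$ with $\mu'\ne0$. In particular, if $H$ is finite at one nonzero measure, then it is finite everywhere.*

*Proof.* Choose a domain $D$ with $F\subset D\Subset E$, and a point $y\in F$. By (2) and (16), on the set of nonzero measures,
$$P_\mu(X_D\in\cdot)\le C|\mu|e^{C|\mu|}\Lambda_y,\qquad P_{\mu'}(X_D\in\cdot)\ge C^{-1}|\mu'|e^{-C|\mu'|}\Lambda_y.\tag{19}$$
Also $P_{\mu'}(X_D=0)\ge e^{-C|\mu'|}$. Now integrate $H$ and use the mean value property. ∎

For the converse we use the singular solution of $-\Delta f=4f^2$. In high dimensions this solution is minimal, a phenomenon familiar from Joseph and Lundgren (1973) and Brezis and Vázquez (1997).

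**Theorem 9.** *Let $d\ge16$ and $a\in\mathbb R^d$, and put*
$$f(x)=\frac{d-4}{2|x-a|^2},\qquad H(\mu)=e^{\langle\mu,f\rangle}.$$

(a) *$H$ is extended $X$-harmonic in every domain. It is infinite at $\delta_a$, and finite at $\delta_x$ for $x\neq a$.*

(b) *Let $D$ be a bounded domain and $y\ne y'$ points of $D$. There is no finite $C$ with $\Lambda_y*\Lambda_y\le C\Lambda_y$, and none with $P_y(X_D\in\cdot)\le CP_{y'}(X_D\in\cdot)$.*

*Proof.* (a) Take $a=0$, and let $B$ be a ball centred at $0$. For $0<\beta<d-2$,
$$G_{\mathbb R^d}\big(|x|^{-\beta-2}\big)=\frac{2}{\beta(d-2-\beta)}|x|^{-\beta}.\tag{20}$$
With $\beta=2$ this gives $f=2G_{\mathbb R^d}(f^2)$, and so $f=K_Bf+2G_B(f^2)$.

By (2), $P_\mu H(X_B)=e^{\langle\mu,g\rangle}$, where $g=\mathbb N_\cdot(e^{\langle X_B,f\rangle}-1)$. By (3) and (4) with $\phi=0$, $g$ is the minimal nonnegative solution of $g=K_Bf+2G_B(g^2)$. Thus, off the origin, $w=f-g$ satisfies
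$$0\le w\le f,\qquad w\le4G_B(fw).$$
By (20) with $\beta=7$,
$$4G_B\big(f|x|^{-7}\big)\le\frac{4(d-4)}{7(d-9)}\,|x|^{-7}.$$
The factor is less than $1$ for $d\ge16$. Since $w$ is at most a multiple of $|x|^{-7}$ on $B$, iteration gives $w=0$. The equation for $g$ then gives $g(0)=\infty$ as well.

So $P_\mu H(X_B)=H(\mu)$ for every $\mu$ compactly supported in $B$. For any bounded open $O$, take $B\supset\bar O$. The Markov property gives $P_\mu H(X_O)=P_\mu H(X_B)=H(\mu)$.

(b) By the last identity, $P_yH(X_D)=e^{f(y)}$. Taking $a=y$ rules out the second inequality. For $a\neq y$, (2) gives $\int H\,d\Lambda_y=f(y)+u(y)<\infty$. Since $H$ is multiplicative, the first inequality would imply $f(y)+u(y)\le C$. Now let $a\to y$. ∎

## 5. The densities $H^v$ and the fragmentation system

Let $D$ be a bounded domain and $x_0\in D$. Let $L$ be a measurable linear map from the finite measures on $\partial D$ to a vector space with a standard Borel structure and measurable addition. Assume that $L\nu=0$ only for $\nu=0$. The main example is $L\nu=\nu$.

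Let $\Lambda^L_y$ be the image of $\Lambda_y$ under $L$, and put $R=P_{x_0}(LX_D\in\cdot\,,X_D\ne0)$. For $d\le15$, (16) and (19) show that $\Lambda^L_y$ is comparable to $R$, and that $R^{*n}\le C^nR$. So we can disintegrate
$$R^{\otimes n}=\int R(dv)\,\bar K_n(v;\cdot)$$
according to the sum $v$ of the coordinates. Given densities $\gamma_v(y)=(d\Lambda^L_y/dR)(v)$, put
$$H^v(\mu)=e^{-\langle\mu,u\rangle}\sum_{n\ge1}\frac1{n!}\int\bar K_n(v;dv_1,\dots,dv_n)\prod_{i=1}^n\langle\mu,\gamma_{v_i}\rangle,\tag{21}$$
$$\Gamma_v(y)=2\int\bar K_2(v;dv_1,dv_2)\,\gamma_{v_1}(y)\gamma_{v_2}(y).$$
Formula (21) is that of Salisbury and Sezer (2013). By (2), it is an $R$-density of $P_\mu(LX_D\in\cdot\,,X_D\neq0)$ for each $\mu$.

**Theorem 10.** *Let $d\le15$, and let $D$ be any bounded domain. The densities $\gamma_v$ can be chosen so that the following hold for all $v$ outside one $R$-null set.*

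(a) *$\gamma_v$ is a positive $C^2$ solution of $\frac12\Delta\gamma_v-4u\gamma_v=-\Gamma_v$, and throughout $D$*
$$\frac{\Gamma_v}{\gamma_v}\le\frac{C_d}{\delta^2},\qquad\frac{|\nabla\gamma_v|}{\gamma_v}\le\frac{C_d}{\delta}.$$

(b) *For each compact $F\subset D$ there is $C=C(D,F,x_0)$, independent of $v$ and $L$, such that for all $\mu$ supported in $F$,*
$$C^{-1}|\mu|e^{-C|\mu|}\le H^v(\mu)\le C|\mu|e^{C|\mu|}.$$

(c) *$H^v$ is $X$-harmonic, and is weakly continuous on the measures supported in any given compact subset of $D$. Also $\gamma_v(y)=\mathbb N_yH^v(X_O)$ whenever $y\in O\Subset D$.*

*Proof.* Choose densities for $y$ in a countable dense subset of $D$. By (16) and (19), for almost every $v$ they satisfy, on each compact set,
$$C^{-1}\le\gamma_v(y)\le C,\qquad|\gamma_v(y)-\gamma_v(y')|\le C|y-y'|.$$
Extend them by continuity, and put $\gamma_v\equiv1$ for the remaining $v$. The result is jointly measurable, and by (16) it is a density for every $y$. For almost every $v$, the mass of $\bar K_n(v;\cdot)$ is at most $C^n$ for all $n$. Hence (21) gives (b) and the weak continuity of $H^v$. It also follows that $\Gamma_v$ is locally Lipschitz.

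For fixed $y$, $\Gamma_v(y)$ is a density of $2\Lambda^L_y*\Lambda^L_y$. So for almost every $v$, (1) gives the first bound of (a) on the dense set, and hence everywhere. Testing (18) against a countable dense family of test functions gives the equation for $\gamma_v$, for almost every $v$. Elliptic regularity shows that $\gamma_v$ is $C^2$. The gradient bound is (5), rescaled to the ball $B(y,\delta(y)/2)$.

Let $D_k\Subset D$ be domains containing $x_0$ and increasing to $D$. For fixed $k$ and $\mu$ supported in $D_k$, the Markov property gives
$$P_\mu H^v(X_{D_k})=H^v(\mu)\tag{22}$$
for almost every $v$. In particular $H^v$ is integrable for $R_k=P_{x_0}(X_{D_k}\in\cdot\,,X_{D_k}\ne0)$. The left side of (22) equals $\int H^v(\eta)H_k^\eta(\mu)R_k(d\eta)$, where $H^\eta_k$ is (21) for the domain $D_k$ and the identity statistic.

By (b) for $D_k$ and dominated convergence, this integral is weakly continuous on the measures $\mu$ supported in a given compact subset of $D_k$. So, outside one null set, (22) extends from a countable dense family to all $\mu$. For general $O\Subset D$, choose $D_k\supset\bar O$ and use the Markov property.

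Finally, expand the right side of $H^v(t\delta_y)=P_{t\delta_y}H^v(X_O)$ by the Poisson representation for $O$. Divide by $t$ and let $t\downarrow0$ to get $\gamma_v(y)=\mathbb N_yH^v(X_O)$. ∎

**Remarks.** (i) For regular $D$, the uniqueness assertion in Theorem 2 of Salisbury and Sezer (2013), together with (c), shows that our $H^v$ and $\gamma_v$ agree with theirs for almost every $v$. In their Theorems 11 and 12, a backbone particle with label $v$ has drift $\nabla\log\gamma_v$ and fragments at rate $\Gamma_v/\gamma_v$. Part (a) bounds both, uniformly in the label.

(ii) The restriction on $d$ is sharp. Let $d\ge16$ and $L\nu=\nu$. By Theorem 9(b), $\Gamma_\nu(y)/\gamma_\nu(y)$ is essentially unbounded in $\nu$ for every $y$, and so is $H^\nu(\delta_y)$ for every $y\ne x_0$. The power of $\delta$ in (1) is also sharp. Taking total masses gives $u\le C_d\delta^{-2}$, and $u$ has this order in a ball.

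(iii) Let $\rho(x,z_1,\dots,z_n)$ be the moment densities of Salisbury and Sezer (2014), for a smooth domain and distinct boundary points. The functions $2^{-j}\sum\prod_{i\le j}\rho(x_i,z_{A_i})$, summed over ordered partitions $(A_1,\dots,A_j)$ of $\{1,\dots,n\}$, form a hierarchy with $l=0$. So for $d\le15$, Theorem 6 and (5) replace the exponentially growing constant in their Theorem 1 by one independent of $n$.

## References

Brezis, H., Cazenave, T., Martel, Y. and Ramiandrisoa, A. (1996). Blow up for $u_t-\Delta u=g(u)$ revisited. *Adv. Differential Equations* **1** 73–90.

Brezis, H. and Vázquez, J. L. (1997). Blow-up solutions of some nonlinear elliptic problems. *Rev. Mat. Univ. Complut. Madrid* **10** 443–469.

Chung, K. L. and Zhao, Z. (1995). *From Brownian Motion to Schrödinger's Equation.* Springer, Berlin.

Diaconis, P. and Freedman, D. (1980). Finite exchangeable sequences. *Ann. Probab.* **8** 745–764.

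Dynkin, E. B. (2002). *Diffusions, Superdiffusions and Partial Differential Equations.* Amer. Math. Soc., Providence, RI.

Dynkin, E. B. (2004). *Superdiffusions and Positive Solutions of Nonlinear Partial Differential Equations.* Amer. Math. Soc., Providence, RI.

Dynkin, E. B. (2006). On extreme $X$-harmonic functions. *Math. Res. Lett.* **13** 59–69.

Farina, A. (2007). On the classification of solutions of the Lane–Emden equation on unbounded domains of $\mathbb R^N$. *J. Math. Pures Appl.* **87** 537–561.

Joseph, D. D. and Lundgren, T. S. (1973). Quasilinear Dirichlet problems driven by positive sources. *Arch. Ration. Mech. Anal.* **49** 241–269.

Poláčik, P., Quittner, P. and Souplet, P. (2007). Singularity and decay estimates in superlinear problems via Liouville-type theorems, I. *Duke Math. J.* **139** 555–579.

Salisbury, T. S. and Sezer, A. D. (2013). Conditioning super-Brownian motion on its boundary statistics, and fragmentation. *Ann. Probab.* **41** 3617–3657.

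Salisbury, T. S. and Sezer, A. D. (2014). Moment densities of super-Brownian motion, and a Harnack estimate for a class of $X$-harmonic functions. *Potential Anal.* **41**. arXiv:1206.6789.

Salisbury, T. S. and Verzani, J. (1999). On the conditioned exit measures of super Brownian motion. *Probab. Theory Related Fields* **115** 237–285.

Sezer, A. D. (2013). Exit densities of super-Brownian motion as extreme $X$-harmonic functions. Preprint, arXiv:1305.1351.
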